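\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\numberwithin{equation}{section}

\title[Bounds on thin sets by energy increment]{An energy increment proof of the bounds on thin sets for PDE-constrained measures and of the anisotropic Michael--Simon inequality}
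\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the mass estimate of De~Philippis, Gennaioli, Pigati, and Rindler for divergence-constrained measures on sets of finite $\HH^m$-measure. The proof iterates a single Whitney decomposition and uses neither the heat flow nor rectifiability. It also yields higher integrability of the density and the anisotropic Michael--Simon inequality under (AC1).
\end{abstract}

\maketitle

\section{Introduction}

A linear PDE constraint limits the ways in which a measure can concentrate. For a matrix-valued measure on $\R^d$ whose divergence is a measure, the polar has rank less than $d$ almost everywhere on Lebesgue-null sets~\cite{DR16}, and rank less than $m$ almost everywhere on $\HH^m$-null sets~\cite{ADHR19}. Quantitative forms of the first statement are known when the polar is close to a constant matrix~\cite{BW25}. Through the heat flow method of Gennaioli and Rindler~\cite{GR26}, they are also known when the polar lies in a convex cone avoiding the wave cone.

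A main motivation for quantifying the second statement is to extend the Michael--Simon inequality~\cite{MS73} to anisotropic energies. De~Philippis and Pigati~\cite{DP26}, developing ideas of Almgren, did this for surfaces in $\R^3$ and energies close to the area. Firester and Tsiamis treated surfaces in any codimension~\cite{FT26b} and then, using~\cite{GR26}, a large class of energies in any dimension~\cite{FT26a}. The inequality under the rank condition (AC1) alone is due to De~Philippis, Gennaioli, Pigati, and Rindler~\cite{DGPR26}, who deduced it from Theorem~\ref{thm:main} below.

The proof in~\cite{DGPR26}, the only earlier one we know, follows a submeasure along the heat flow. It combines a relative entropy estimate, a weighted energy estimate, and a bound on the Fisher information obtained by spectral cut-offs. To return to Hausdorff measure, it uses a Minkowski content bound and the rectifiability theorem of~\cite{ADHR19}, which rests in turn on singular integral estimates and the Besicovitch--Federer projection theorem.

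The purpose of this note is to give a different proof that needs none of these ingredients. Its tools are the Hardy--Littlewood maximal inequality, a Whitney partition of unity, and Plancherel's identity.

\subsection{Setting and main results}

Let $1\le m\le d$ and $D\ge1$ be integers. Write $s_1(A)\ge\dots\ge s_d(A)\ge0$ for the singular values of $A\in\R^{D\times d}$. Throughout, $\K\subset\R^{D\times d}$ is a nonempty compact convex set with
\[
\lambda:=\min_{A\in\K}s_m(A)>0,\qquad \Lambda:=\max_{A\in\K}s_1(A).
\]
Given a Borel map $X:\R^d\to\K$, we call a finite positive Borel measure $\mu$ on $\R^d$ \emph{admissible} if the row-wise divergence of $X\mu$ is a finite measure. We write
\[
\|\mu\|:=\mu(\R^d),\qquad \delta(\mu):=|\diver(X\mu)|(\R^d).
\]
The main result is the following.

\begin{theorem}[{\cite[Theorem~1.1]{DGPR26}}]\label{thm:main}
Let $M\subset\R^d$ be a Borel set with $\HH^m(M)<\infty$, and let $\mu=\theta\HH^m\restr M$ be admissible. Then
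\[
\|\mu\|\le C(d,\lambda,\Lambda)\,\HH^m(M)^{1/m}\,\delta(\mu).
\]
\end{theorem}

If $X$ is given only on $M$, we extend it by a constant element of $\K$. The same argument also controls arbitrary admissible measures on arbitrary sets, and so recovers the higher integrability result~\cite[Theorem~1.4]{DGPR26}.

\begin{theorem}\label{thm:Lp}
There are $\alpha\in(0,1/2]$ and $C>0$, depending on $d,\lambda,\Lambda$, such that
\begin{equation}\label{eq:power}
\mu(E)\le C\|\mu\|^{1-\alpha}\bigl(\HH^m(E)^{1/m}\delta(\mu)\bigr)^\alpha
\end{equation}
for every admissible $\mu$ and every Borel set $E$ with $\HH^m(E)<\infty$. If $M$ is a Borel set of $\sigma$-finite $\HH^m$-measure, then $\mu\restr M=\theta\HH^m\restr M$ and, with $1/p:=1-\alpha/m$,
\begin{equation}\label{eq:Lp}
\|\theta\|_{L^{p,\infty}(\HH^m\restr M)}\le Cr^{-m(p-1)/p}\bigl(\|\mu\|+r\delta(\mu)\bigr)^{1/p}\|\mu\|^{1-1/p}\quad\text{for all }r>0.
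\end{equation}
\end{theorem}

\begin{rmk}
As observed in~\cite{DGPR26}, such statements extend to every constant-coefficient operator $\A=\sum_j\A_j\partial_j$. Indeed, let $T_v$ be the matrix with columns $\A_1v,\dots,\A_dv$. Then $\A(X\mu)=\diver(T_X\mu)$, and the linear map $v\mapsto T_v$ preserves compactness and convexity. Thus Theorem~\ref{thm:main} contains~\cite[Theorem~1.3]{DGPR26}.
\end{rmk}

\subsection{Anisotropic integrands and the Michael--Simon inequality}

Let $F$ be a positive $C^1$ function on the Grassmannian of $m$-planes in $\R^d$. The first variation of a rectifiable $m$-varifold $V$ with respect to $F$ has the form
\[
\langle\delta^FV,\varphi\rangle=\int B_F(T_xV):\nabla\varphi\dd|V|,
\]
where $B_F$ is a continuous matrix-valued function~\cite[Lemma~A.2]{DDG18}. Condition (AC1) asks that every matrix in the convex hull $\K_F$ of the range of $B_F$ have rank at least $m$.

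\begin{theorem}[{\cite[Theorem~1.6]{DGPR26}}]
Let $F$ satisfy (AC1). Let $V$ be a rectifiable $m$-varifold with finite mass, finite first variation, and density $\Theta_V\ge1$ at $|V|$-a.e.\ point. Then
\[
|V|(\R^d)\le C(F)\,\HH^m(\{\Theta_V\ge1\})^{1/m}\,|\delta^FV|(\R^d).
\]
In particular, $|V|(\R^d)^{(m-1)/m}\le C(F)|\delta^FV|(\R^d)$ if $m>1$.
\end{theorem}

\begin{proof}
Since $\K_F$ is compact, (AC1) gives $\lambda>0$. Apply Theorem~\ref{thm:main} with $\mu=|V|$, $X=B_F(T_xV)$, and $M=\{\Theta_V\ge1\}$, noting that $\HH^m(M)\le|V|(\R^d)$.
\end{proof}

\subsection{Strategy of proof}

Suppose that $\|\mu\|=\delta(\mu)=1$ and that $\mu$ is concentrated on a set of small $\HH^m$-measure. By convexity, the mean $\bar X$ of $X$ lies in $\K$, so it is quantitatively injective on some $m$-plane. We project onto this plane, perform a Calder\'on--Zygmund decomposition of the projected measure, and cut $\mu$ into the corresponding pieces. Testing the PDE with one explicit vector field shows that the means of $X$ on the pieces have a definite variance. Hence the squared norm of the mean increases, on average, by a definite amount.

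We then repeat the construction on each piece, \emph{using the plane selected by the mean of that piece}. Each round multiplies the total of the quantities $\HH^m(M)^{1/m}\delta(\mu)$ by at most a constant. Since $\K$ is bounded, a bounded number of rounds is enough.

Several of the ideas have precedents. Projections onto $m$-planes are used in~\cite{ADHR19,DP26,FT26b,FT26a}. The variance bound is a relative of the perturbative estimates in~\cite{DR16} and~\cite[Section~2.2]{BW25}. Those involve the oscillation of the polar itself, whereas ours involves only its means on the pieces. The squared norm of a local mean already serves as a bounded energy in the heat flow arguments of~\cite{GR26,DGPR26}. We use it as in the energy increment method~\cite{Sze78}, and the iteration resembles that of John and Nirenberg~\cite{JN61}.

\section{Notation}

For matrices we write $A:B=\tr(A^TB)$ and $|A|^2=A:A$. Thus $|A|^2\le d\Lambda^2$ on $\K$. Balls are open, $|\Omega|$ is the Lebesgue measure of $\Omega\subset\R^m$, and $\HH^m$ is normalized to agree with Lebesgue outer measure on $\R^m$. We set $\|f\|_{L^{p,\infty}(\nu)}:=\sup_{u>0}u\,\nu(\{|f|>u\})^{1/p}$. The letter $C$ denotes constants depending only on $m,d,\lambda,\Lambda$. Since $m\le d$, the dependence on $m$ can be dropped.

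For a finite positive measure $\mu\neq0$, define its mean and its energy by
\[
\bar X_\mu:=\frac1{\|\mu\|}\int X\dd\mu\in\K,\qquad
\Phi(\mu):=\bigl(b-|\bar X_\mu|^2\bigr)\|\mu\|,\qquad\text{where } b:=1+d\Lambda^2.
\]
We put $\Phi(0):=0$. Then
\begin{equation}\label{eq:comparable}
\|\mu\|\le\Phi(\mu)\le b\|\mu\|.
\end{equation}

Let $\mu$ be admissible. Cutting off at infinity, we have
\begin{equation}\label{eq:test}
\biggl|\int\nabla\varphi:X\dd\mu\biggr|\le\delta(\mu)\sup|\varphi|
\end{equation}
for every bounded $\varphi\in C^1(\R^d;\R^D)$ with bounded gradient. If $\delta(\mu)=0$, testing with $\chi(x/R)\bar X_\mu x$ for a standard cut-off $\chi$ and letting $R\to\infty$ gives $|\bar X_\mu|^2\|\mu\|=0$. Since $0\notin\K$, it follows that $\delta(\mu)>0$ whenever $\mu\ne0$. Finally, if $\psi\ge0$ is smooth and bounded with bounded gradient, then $\psi\mu$ is admissible, and the product rule gives
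\begin{equation}\label{eq:product}
\delta(\psi\mu)\le\int\psi\dd|\diver(X\mu)|+\Lambda\int|\nabla\psi|\dd\mu.
\end{equation}

We use two textbook facts about a probability measure $\nu$ on $\R^m$~\cite[Chapter~2]{Mat95}. For $t>0$, the set
\[
O_t:=\{z:\nu(B_r(z))>t|B_r(z)|\text{ for some }r>0\}
\]
is open, and
\begin{equation}\label{eq:maximal}
|O_t|\le C/t,\qquad \nu(S)\le t|S|\quad\text{for every Borel set }S\subset\R^m\setminus O_t.
\end{equation}

\section{Decomposition estimates}

We first recall the Whitney partition of unity (cf.~\cite[Chapter~VI]{Ste70}), with a parameter $\kappa$. In both of the following lemmas, $\Omega\subset\R^m$ is a nonempty open set of finite measure, and $C$ depends only on $m$.

\begin{lemma}\label{lem:whitney}
For $0<\kappa\le1/2$ there are balls $B_i=B_{r_i}(z_i)$, $i\ge1$, with $r_i=\kappa\dist(z_i,\Omega^c)$, and functions $\psi_i\in C_c^\infty(B_i;[0,1])$ such that
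\[
\sum_i\psi_i=\one_\Omega,\qquad \sum_i\one_{B_i}\le C\one_\Omega,\qquad|\nabla\psi_i|\le C/r_i.
\]
\end{lemma}

\begin{proof}
The function $r(z):=\kappa\dist(z,\Omega^c)$ is $\frac12$-Lipschitz. Let $z_i$ be the centers of a maximal disjoint family among the balls $B_{r(z)/8}(z)$, $z\in\Omega$. By maximality, the balls $B_{r_i/2}(z_i)$ cover $\Omega$. If $z\in B_i$, then $r_i/2\le r(z)\le3r_i/2$. Comparing volumes, we see that the $B_i$ have bounded overlap and are locally finite in $\Omega$. Take $\chi_i\in C_c^\infty(B_i;[0,1])$ equal to $1$ on $B_{r_i/2}(z_i)$, with $|\nabla\chi_i|\le C/r_i$, and set $\psi_i:=\chi_i/\sum_j\chi_j$.
\end{proof}

Our test field is a smoothed gradient of the Newtonian potential of $\Omega$.

\begin{lemma}\label{lem:field}
There are smooth fields $Y_\eps:\R^m\to\R^m$, $\eps>0$, each with bounded gradient, such that $\diver Y_\eps\ge0$, $\diver Y_\eps\to1$ pointwise in $\Omega$ as $\eps\to0$, and
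\begin{equation}\label{eq:field}
|Y_\eps|\le C|\Omega|^{1/m},\qquad
\int_{\R^m}|\nabla Y_\eps|^2\dd z\le|\Omega|,\qquad
|\nabla^2Y_\eps|\le\frac C{\dist(\cdot,\Omega^c)}\ \text{ in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_m:=1/\HH^{m-1}(\mathbb S^{m-1})$ and
\[
Y_\eps:=k_\eps*\one_\Omega,\qquad k_\eps(z):=\frac{c_m\,z}{(|z|^2+\eps^2)^{m/2}}.
\]
By homogeneity, $|\nabla^jk_\eps(z)|\le C_j(|z|+\eps)^{1-m-j}$. Hence $Y_\eps$ is smooth, and $\nabla Y_\eps$ is bounded and square integrable. The function $\diver k_\eps=mc_m\eps^2(|z|^2+\eps^2)^{-m/2-1}$ is positive and has integral $1$ by the divergence theorem. It is therefore an approximate identity, which proves the claims about $\diver Y_\eps$.

The first bound in~\eqref{eq:field} follows from $|k_\eps(z)|\le|z|^{1-m}$ by splitting the convolution at radius $|\Omega|^{1/m}$. For the second, $k_\eps$ is a gradient, so $Y_\eps$ is curl-free. Plancherel's identity then gives $\|\nabla Y_\eps\|_{L^2}=\|\diver Y_\eps\|_{L^2}\le\|\one_\Omega\|_{L^2}$. For the third, $\nabla^2k_\eps$ is integrable and odd, so it has integral zero and
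\[
|\nabla^2Y_\eps(z)|=\biggl|\int_{\Omega^c}\nabla^2k_\eps(z-y)\dd y\biggr|\le C\int_{|y|\ge\dist(z,\Omega^c)}\frac{\mathrm dy}{|y|^{m+1}}\le\frac C{\dist(z,\Omega^c)}.\qedhere
\]
\end{proof}

The next proposition is the step that will be iterated.

\begin{proposition}\label{prop:step}
There are $\kappa,\vartheta\in(0,1)$ and $C_0>0$, depending only on $m,d,\lambda,\Lambda$, with the following property. Let $\mu$ be admissible, and let $E$ be a Borel set with $\HH^m(E)^{1/m}\delta(\mu)<\kappa\|\mu\|$. Then there are admissible measures $\mu_i$ and Borel sets $E_i\subset E$, $i\ge1$, such that $\mu(E)=\sum_{i\ge1}\mu_i(E_i)$ and
\begin{align}
\sum_{i\ge1}\HH^m(E_i)^{1/m}\delta(\mu_i)&\le C_0\,\HH^m(E)^{1/m}\delta(\mu),\label{eq:cost}\\
\sum_{i\ge1}\Phi(\mu_i)&\le\vartheta\,\Phi(\mu).\label{eq:gain}
\end{align}
\end{proposition}

\begin{proof}
The statement is invariant under multiplying $\mu$ by a constant and under dilations of $\R^d$. We may thus assume that $\|\mu\|=\delta(\mu)=1$, so that $\HH^m(E)<\kappa^m$. The value of $\kappa\le1/2$ is fixed in Step~3. Constants denoted by $C$ do not depend on it.

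\smallskip
\emph{Step 1: The pieces.} Since $\bar X:=\bar X_\mu\in\K$, there are orthonormal vectors $v_1,\dots,v_m\in\R^d$ and $w_1,\dots,w_m\in\R^D$ with $\bar Xv_j=s_jw_j$ and $s_j\ge\lambda$. Let $\pi\in\R^{m\times d}$ have rows $v_j$, and let $L\in\R^{m\times D}$ have rows $w_j/s_j$. Their operator norms are at most $1$ and $1/\lambda$, respectively, and
\begin{equation}\label{eq:identity}
L\bar X\pi^T=I_m.
\end{equation}
As $\pi$ is $1$-Lipschitz, $\pi(E)$ is contained in a nonempty open set $U\subset\R^m$ with $|U|<\kappa^m$. Let $\nu:=\pi_\#\mu$ and $\Omega:=U\cup O_t$, where $t:=\kappa^{-m}$. By~\eqref{eq:maximal},
\begin{equation}\label{eq:Omega}
|\Omega|\le C\kappa^m,\qquad \nu\le\kappa^{-m}\dd z\ \text{ on }\Omega^c.
\end{equation}
Take $B_i$ and $\psi_i$ from Lemma~\ref{lem:whitney}. Each $B_i$ lies in a ball of radius $2r_i/\kappa$ whose center is outside $\Omega$, and hence outside $O_t$. Therefore
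\begin{equation}\label{eq:ball}
\nu(B_i)\le C\kappa^{-2m}|B_i|.
\end{equation}
Define
\[
\mu_0:=\mu\restr\pi^{-1}(\Omega^c),\qquad
\mu_i:=(\psi_i\circ\pi)\mu,\quad E_i:=E\cap\pi^{-1}(B_i)\quad(i\ge1).
\]
Then $\mu=\sum_{i\ge0}\mu_i$. Since $\pi(E)\subset\Omega$, we also have $\mu(E)=\sum_{i\ge1}\mu_i(E_i)$. Write $\gamma_i:=\|\mu_i\|$ and $X_i:=\bar X_{\mu_i}$, with $X_i:=\bar X$ if $\mu_i=0$.

\smallskip
\emph{Step 2: Proof of~\eqref{eq:cost}.} For $i\ge1$, the measure $\mu_i$ is admissible, and~\eqref{eq:product} and~\eqref{eq:ball} give
\[
\delta(\mu_i)\le\int\psi_i\circ\pi\dd|\diver(X\mu)|+C\kappa^{-2m}r_i^{m-1}.
\]
The integrals on the right add up to at most $1$. By bounded overlap, $\sum_i\HH^m(E_i)\le C\HH^m(E)$ and $\sum_ir_i^m\le C|\Omega|\le C$. H\"older's inequality now yields
\[
\sum_{i\ge1}\HH^m(E_i)^{1/m}\delta(\mu_i)\le(1+C\kappa^{-2m})\,\HH^m(E)^{1/m}.
\]

\smallskip
\emph{Step 3: Proof of~\eqref{eq:gain}.} Set
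\[
G:=\gamma_0+\sum_{i\ge1}\gamma_i|X_i-\bar X|^2.
\]
Since $\sum_{i\ge0}\gamma_i=1$ and $\sum_{i\ge0}\gamma_iX_i=\bar X$, expanding the squares gives
\begin{equation}\label{eq:variance}
\Phi(\mu)-\sum_{i\ge1}\Phi(\mu_i)=\Phi(\mu_0)+\sum_{i\ge0}\gamma_i|X_i-\bar X|^2\ge G.
\end{equation}
It remains to bound $G$ from below.

Let $Y=Y_\eps$ be the field of Lemma~\ref{lem:field}, and put $\varphi(x):=L^TY(\pi x)$. By~\eqref{eq:identity},
\[
\nabla\varphi:X=(\diver Y)\circ\pi+(\nabla Y\circ\pi):Z,\qquad\text{where } Z:=L(X-\bar X)\pi^T,\quad|Z|\le C.
\]
Moreover, $|\varphi|\le C\kappa$ by~\eqref{eq:field} and~\eqref{eq:Omega}. So~\eqref{eq:test} gives
\begin{equation}\label{eq:tested}
\int\diver Y\dd\nu\le C\kappa+\sum_{i\ge0}|J_i|,\qquad\text{where } J_i:=\int(\nabla Y\circ\pi):Z\dd\mu_i.
\end{equation}
For $i=0$, the Cauchy--Schwarz inequality, \eqref{eq:field}, and~\eqref{eq:Omega} give
\[
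|J_0|\le C\gamma_0^{1/2}\biggl(\kappa^{-m}\int|\nabla Y|^2\dd z\biggr)^{1/2}\le CG^{1/2}.
\]
For $i\ge1$, let $A_i$ be the Lebesgue average of $\nabla Y$ over $B_i$. On $B_i$ we have $\dist(\cdot,\Omega^c)\ge r_i/(2\kappa)$, so the last bound in~\eqref{eq:field} implies $|\nabla Y-A_i|\le C\kappa$ there. Since $\int Z\dd\mu_i=\gamma_iL(X_i-\bar X)\pi^T$, it follows that
\[
|J_i|\le C\kappa\gamma_i+C\gamma_i|A_i|\,|X_i-\bar X|.
\]
By $\gamma_i\le\nu(B_i)$, \eqref{eq:ball}, Jensen's inequality, and bounded overlap,
\[
\sum_{i\ge1}\gamma_i|A_i|^2\le C\kappa^{-2m}\sum_{i\ge1}\int_{B_i}|\nabla Y|^2\dd z\le C\kappa^{-2m}|\Omega|\le C\kappa^{-m}.
\]
By Cauchy--Schwarz, the right-hand side of~\eqref{eq:tested} is thus at most $C\kappa+C\kappa^{-m/2}G^{1/2}$, uniformly in $\eps$. By Fatou's lemma, the lower limit of the left-hand side as $\eps\to0$ is at least $\nu(\Omega)=1-\gamma_0\ge1-G^{1/2}$. Hence
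\[
1\le C_1\kappa+C_1\kappa^{-m/2}G^{1/2}
\]
for some $C_1=C_1(m,d,\lambda,\Lambda)\ge1$. We fix $\kappa:=1/(2C_1)$ and obtain $G\ge\kappa^{m+2}$. Since $\Phi(\mu)\le b$, inequality~\eqref{eq:variance} gives~\eqref{eq:gain} with $\vartheta:=1-\kappa^{m+2}/b$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N:=\max\{C_0,1/\kappa\}$. We claim that, for every integer $n\ge0$, every admissible $\mu$, and every Borel set $E$ with $\HH^m(E)<\infty$,
\begin{equation}\label{eq:iterate}
\mu(E)\le N^n\,\HH^m(E)^{1/m}\delta(\mu)+\vartheta^n\Phi(\mu).
\end{equation}
For $n=0$ this follows from~\eqref{eq:comparable}. Assume that it holds for $n$. If $\HH^m(E)^{1/m}\delta(\mu)\ge\kappa\|\mu\|$, then it holds for $n+1$ because $\mu(E)\le\|\mu\|$ and $N^{n+1}\ge1/\kappa$. Otherwise, we apply Proposition~\ref{prop:step} and use the induction hypothesis for each pair $(\mu_i,E_i)$:
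\begin{align*}
\mu(E)=\sum_{i\ge1}\mu_i(E_i)&\le N^n\sum_{i\ge1}\HH^m(E_i)^{1/m}\delta(\mu_i)+\vartheta^n\sum_{i\ge1}\Phi(\mu_i)\\
&\le N^{n+1}\HH^m(E)^{1/m}\delta(\mu)+\vartheta^{n+1}\Phi(\mu).
\end{align*}
This proves the claim.

Now take $E=M$ and fix $n$ with $b\vartheta^n\le1/2$. Since $\mu(M)=\|\mu\|$ and $\Phi(\mu)\le b\|\mu\|$, the last term in~\eqref{eq:iterate} can be absorbed. We conclude that $\|\mu\|\le2N^n\HH^m(M)^{1/m}\delta(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
By homogeneity, assume that $\|\mu\|=1$. Put $\tau:=\HH^m(E)^{1/m}\delta(\mu)$, so that~\eqref{eq:iterate} gives $\mu(E)\le N^n\tau+b\vartheta^n$ for all $n$. If $\tau=0$, letting $n\to\infty$ gives $\mu(E)=0$. If $\tau>1$, then~\eqref{eq:power} is trivial. Otherwise, choose $n$ with $(\vartheta/N)^{n+1}<\tau\le(\vartheta/N)^n$. For any $\alpha>0$ with $(\vartheta/N)^\alpha\ge\vartheta$, we get
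\[
\mu(E)\le(1+b)\vartheta^n\le(1+b)\vartheta^{-1}\tau^\alpha.
\]
This proves~\eqref{eq:power}, and we may take $\alpha\le1/2$.

In particular $\mu\ll\HH^m$, so the density $\theta$ exists by the Radon--Nikodym theorem. For $u>0$, the set $E_u:=\{x\in M:\theta(x)>u\}$ satisfies $u\HH^m(E_u)\le\mu(E_u)\le1$. Applying~\eqref{eq:power} to $E_u$, and using $\alpha\le1/2\le1/p$, we obtain
\[
u\,\HH^m(E_u)^{1/p}\le C\delta(\mu)^\alpha\le Cr^{-\alpha}\bigl(1+r\delta(\mu)\bigr)^{1/p}
\]
for every $r>0$. Since $\alpha=m(p-1)/p$, this is~\eqref{eq:Lp}.
\end{proof}

\end{document}
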